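\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\sn}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On a short proof of Guo's Wasserstein bounds for the martingale
central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo bounded the Wasserstein-1 distance between a martingale and the normal
law by an Orlicz version of Lyapunov's coefficient and the fluctuation of
the total conditional variance. We prove this theorem, in full generality
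and with explicit constants, from Taylor's formula and one telescoping sum.
The martingale is not truncated, stopped or extended, and no martingale
inequality or Orlicz duality is used. A separate short argument recovers
Guo's bounds of orders 2 and 3.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the distance from a normalized martingale to a standard
normal variable $\sn$. Fix a square integrable martingale difference
sequence (mds) $Y=\{Y_i\}_{i=1}^n$ for a filtration $\{\ff_i\}_{i=0}^n$,
and write $E_i[\cdot]=E[\cdot|\ff_{i-1}]$. We assume that
$s_n^2:=\sum_{i=1}^nE[Y_i^2]>0$ and put
\begin{equation}\label{eq:notation}
\sigma_i^2=E_i[Y_i^2],\qquad
V_n^2=\frac1{s_n^2}\sum_{i=1}^n\sigma_i^2,\qquad
X_m=\frac1{s_n}\sum_{i=1}^mY_i .
\end{equation}
For $r>0$ let $\norm{U}_r=E[|U|^r]^{1/r}$. For $r\ge1$, the
\emph{Wasserstein distance} $\ww_r(U,U')$ is the infimum of $\norm{U-U'}_r$
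over all couplings of the two laws. By Kantorovich--Rubinstein duality,
\[
\ww_1(U,U')=\sup\big\{|E[h(U)]-E[h(U')]|:h\text{ is 1-Lipschitz}\big\}.
\]
The notation $A\lesssim B$ stands for $A\le CB$ with an absolute constant
$C$, and $A\asymp B$ for $A\lesssim B\lesssim A$. A subscript lists the
parameters on which $C$ may depend.

\subsection{Earlier results}

Let $L_p=s_n^{-1}(\sum_iE[|Y_i|^p])^{1/p}$ be Lyapunov's coefficient.
Van Dung, Son and Tien \cite{DST} gave $\ww_1$ bounds for bounded
increments. When $V_n^2=1$ almost surely, a theorem of R\"ollin
\cite{Rollin} implies $\ww_1(X_n,\sn)\lesssim L_3$. Without this assumption,
Fan and Ma \cite{FM} proved
\[
\ww_1(X_n,\sn)\lesssim L_3+\norm{V_n^2-1}_{3/2}^{1/2}.
\]
For moments of order $p\in(2,3]$, see Fan and Su \cite{FS} and Dedecker,
Merlev\`ede and Rio \cite{DMR}. Guo \cite{Guo} then showed that, for all
$p>2$,
\begin{equation}\label{eq:guo}
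\ww_1(X_n,\sn)\lesssim
\min\{p,\log(e+L_p^{-2})\}L_p+\norm{V_n^2-1}_{1/2}^{1/2}.
\end{equation}
This is a special case of the main theorem of \cite{Guo}, which allows
general Orlicz integrability (Theorem~\ref{thm:w1} below). That paper also
shows that the exponents are optimal, and it bounds $\ww_2$ and $\ww_3$.

More recently, Fang, Koike and Su \cite{FKS} treated Wasserstein distances
of every order in every dimension. Their rate is typically $n^{-1/6}$ unless
the conditional variances are bounded below, so their results do not contain
\eqref{eq:guo}. We know of no earlier proof of Theorem~\ref{thm:w1} other
than Guo's.

\subsection{Motivation and contributions}

In Lindeberg's method, the test function at time $i$ is smoothed by a
Gaussian that carries the variance still to come. With $s_n=1$ and
$v_i=\sigma_1^2+\dots+\sigma_i^2$, the smoothing variance is $a^2+1-v_i$ for
a small $a>0$; see \cite{Bolthausen,Rollin,Guo}. If $V_n^2$ is random, this
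quantity can become negative.

The usual remedy, going back to Dvoretzky \cite{Dvoretzky} and Bolthausen
\cite{Bolthausen}, is to stop the martingale and append new increments. Guo
does this after truncating the increments as in Haeusler \cite{Haeusler},
and pays for these changes with Burkholder's inequalities. The remaining sum
of third moments is estimated through Young's inequality and a comparison of
conjugate N-functions with powers.

Two observations make all of these steps unnecessary.
\begin{enumerate}[(1)]
\item \emph{Reflect the smoothing variance:} take
$\lambda_i^2=a^2+|1-v_i|$. Once $v_i>1$, the second order terms no longer
cancel, and a step costs about $\sigma_i^2/\lambda_i$. These costs add up to
about $\int_1^{v_n}(t-1)^{-1/2}\dd t=2(V_n^2-1)^{1/2}$, which is the error
that \eqref{eq:guo} permits.
\item \emph{Split the Taylor remainder at a level depending on $\lambda_i$.}
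With the right level, Markov's inequality is all we need from the Orlicz
norm. The factors $p$ and $\log(e+L_p^{-2})$ then come from two estimates of
the same integral.
\end{enumerate}
The other ingredients are borrowed. We use Gaussian smoothing as in
\cite{DMR,Guo}. Summing the errors along the scale $v_i$ appears in
\cite{Bolthausen,Rollin,Guo}, and the choice of $a$ is Guo's up to a
constant.

\subsection{Structure of the paper}

The theorems are stated in Section~\ref{sec:main}. The entire proof of the
$\ww_1$ theorem consists of Section~\ref{sec:step} and
Subsection~\ref{subsec:w1}. Subsection~\ref{subsec:w23}, which that proof
does not use, obtains the $\ww_2$ and $\ww_3$ bounds by the embedding method
of Heyde and Brown \cite{HB}. Section~\ref{sec:open} lists two questions.

\subsection{Preliminaries: N-functions and the coefficient $L_\psi$}

We adopt the conventions of \cite{Guo}.

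\begin{definition}
An \emph{N-function} is a convex $\psi:[0,\infty)\to[0,\infty)$ that
vanishes exactly at $0$ and for which $\psi(x)/x$ tends to $0$ at $0$ and to
$\infty$ at $\infty$. In particular, $\psi$ is an increasing bijection of
$[0,\infty)$. The relation $\psi_1\preccurlyeq\psi_2$ means that
$\psi_2/\psi_1$ is non-decreasing on $(0,\infty)$. We set
\[
\norm{Y}_\psi=\inf\Big\{c>0:\frac1n\sum_{i=1}^nE[\psi(|Y_i|/c)]\le1\Big\},
\qquad
L_\psi=\frac{\norm{Y}_\psi\,\psi^{-1}(n)}{s_n}.
\]
\end{definition}

For $\psi=x^p$ we recover $L_p$, which tends to
$L_\infty:=s_n^{-1}\max_i\norm{Y_i}_\infty$ as $p\to\infty$. We always
assume $\norm{Y}_\psi<\infty$, since otherwise there is nothing to prove.

\section{Main results}\label{sec:main}

\begin{theorem}[$\ww_1$ bounds]\label{thm:w1}
Let $Y$ be a mds as above, and let $\psi\succcurlyeq x^2$ be an N-function.
\begin{enumerate}[(i)]
\item We have
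\[
\ww_1(X_n,\sn)\le
\big(10+\log(1+L_\psi^{-2})\big)L_\psi+4\norm{V_n^2-1}_{1/2}^{1/2}.
\]
\item If also $\psi\preccurlyeq x^p$ for some $p>2$, then
\[
\ww_1(X_n,\sn)\le(10+2p)L_\psi+4\norm{V_n^2-1}_{1/2}^{1/2}.
\]
\end{enumerate}
\end{theorem}

The coefficients of $L_\psi$ are at most $11\log(e+L_\psi^{-2})$ and $7p$,
so this is Guo's theorem with explicit constants. The choice $\psi=x^p$
gives \eqref{eq:guo}. Letting $p\to\infty$ shows that (i) also holds with
$L_\infty$ in place of $L_\psi$.

The next two theorems contain the companion bounds of \cite{Guo}.

\begin{theorem}[$\ww_2$ bounds]\label{thm:w2}
Let $\psi$ be an N-function.
\begin{enumerate}[(i)]
\item If $x^2\preccurlyeq\psi\preccurlyeq x^4$, then
$\ww_2(X_n,\sn)\lesssim L_\psi+\norm{V_n^2-1}_1^{1/2}$.
\item If $\psi\succcurlyeq x^3$ and $g(x):=\psi(x)/x$, then
\[
\ww_2(X_n,\sn)\lesssim_{\psi(1)}
L_\psi+\frac{\norm{Y}_\psi}{s_n}\big[n\,g^{-1}(\psi^{-1}(n)^2)\big]^{1/4}
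+\norm{V_n^2-1}_1^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[$\ww_3$ bound]\label{thm:w3}
We have $\ww_3(X_n,\sn)\lesssim L_3+\norm{V_n^2-1}_{3/2}^{1/2}$.
\end{theorem}

\begin{remark}
In \cite{Guo}, Theorem~\ref{thm:w2}(i) is proved when
$\psi\preccurlyeq x^3$ and $\psi(\sqrt x)$ is convex. These conditions imply
ours. In (ii), $g$ has the meaning it has in Guo's proof and in the
consequences stated there.
\end{remark}

\section{One step of Lindeberg's argument}\label{sec:step}

Fix a 1-Lipschitz function $h$. For $\lambda\ge0$ let
$h_\lambda(x)=E[h(x+\lambda\sn)]$. When $\lambda>0$, differentiating the
Gaussian density gives
\[
h_\lambda''(x)=\lambda^{-1}E[h'(x+\lambda\sn)\sn],\qquad
h_\lambda'''(x)=\lambda^{-2}E[h'(x+\lambda\sn)(\sn^2-1)].
\]
Since $|h'|\le1$, we have
\begin{equation}\label{eq:smooth}
|h_\lambda-h_\mu|\le|\lambda-\mu|,\qquad
|h_\lambda''|\le1/\lambda,\qquad
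|h_\lambda'''|\le2/\lambda^2 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $U$ have mean $0$ and variance $\sigma^2$. For $x\in\R$ and
$\lambda,\mu>0$, put $D=E[h_\lambda(x+U)]-h_\mu(x)$.
\begin{enumerate}[(a)]
\item If $|\mu^2-\lambda^2|\le\sigma^2$, then $|D|\le3\sigma^2/(2\lambda)$.
\item If $\mu^2-\lambda^2=\sigma^2$, then for every $b>0$,
\[
|D|\le\frac{b\sigma^2}{\lambda^2}+\frac2\lambda E[U^2\ind{|U|>b}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Taylor's formula and \eqref{eq:smooth},
$|E[h_\lambda(x+U)]-h_\lambda(x)|\le\sigma^2/(2\lambda)$. Moreover
$|h_\lambda(x)-h_\mu(x)|\le|\lambda-\mu|\le\sigma^2/\lambda$.

(b) By \eqref{eq:smooth}, the remainder
$R(y)=h_\lambda(x+y)-h_\lambda(x)-yh_\lambda'(x)-\frac12y^2h_\lambda''(x)$
satisfies
\[
|R(y)|\le y^2\min\Big\{\frac{|y|}{3\lambda^2},\frac1\lambda\Big\}.
\]
We have $h_\mu(x)=E[h_\lambda(x+\sigma\sn)]$, and $U$ and $\sigma\sn$ share
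their first two moments. Hence $D=E[R(U)]-E[R(\sigma\sn)]$. With
$\delta=E[U^2\ind{|U|>b}]$,
\[
E|R(U)|\le\frac{b\sigma^2}{3\lambda^2}+\frac\delta\lambda .
\]
Since $E|\sn|^3\le2$ and $\sigma^2\le bE|U|+\delta\le b\sigma+\delta$,
\[
E|R(\sigma\sn)|
\le\sigma^2\min\Big\{\frac{2\sigma}{3\lambda^2},\frac1\lambda\Big\}
\le b\sigma\cdot\frac{2\sigma}{3\lambda^2}+\frac\delta\lambda .
\]
Adding the two estimates proves (b).
\end{proof}

\section{Proofs of the $\ww_r$ bounds}

\subsection{Proof of Theorem~\ref{thm:w1} ($\ww_1$ bounds)}\label{subsec:w1}

By scaling we may take $s_n=1$. Put
\[
a=L_\psi,\qquad
\Psi(x)=\tfrac1n\psi(x/\norm{Y}_\psi),\qquad
m_i=E_i[\Psi(|Y_i|)],
\]
and $K=\norm{V_n^2-1}_{1/2}^{1/2}=E[|V_n^2-1|^{1/2}]$. Then $\Psi(a)=1$,
and $\sum_iE[m_i]\le1$ by monotone convergence. Since $\Psi(x)/x^2$ is
non-decreasing,
\begin{equation}\label{eq:markov}
y^2\ind{|y|>b}\le\frac{b^2}{\Psi(b)}\Psi(|y|)
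\qquad\text{for all }y\in\R,\ b>0.
\end{equation}
The case $b=a$ gives $\sigma_i^2\le a^2(1+m_i)$, so
\begin{equation}\label{eq:mesh}
E[\max_i\sigma_i^2]\le2a^2.
\end{equation}

\medskip\noindent{\bf Step 1. The telescoping sum.}
Define
\[
v_i=\sum_{j=1}^i\sigma_j^2,\qquad
\lambda(t)=(a^2+|1-t|)^{1/2},\qquad
\lambda_i=\lambda(v_i),
\]
and $D_i=E_i[h_{\lambda_i}(X_i)]-h_{\lambda_{i-1}}(X_{i-1})$. Then
$\sum_iE[D_i]=E[h_{\lambda_n}(X_n)]-h_{\lambda_0}(0)$. Since $h=h_0$ and
$E[h(\sn)]=h_1(0)$, the first inequality in \eqref{eq:smooth} gives
\begin{align}
|E[h(X_n)]-E[h(\sn)]|
&\le E[\lambda_n]+(\lambda_0-1)+\sum_{i=1}^nE|D_i|\notag\\
&\le2a+K+\sum_{i=1}^nE|D_i|.\label{eq:telescope}
\end{align}

\medskip\noindent{\bf Step 2. The individual terms.}
We claim that
\begin{equation}\label{eq:term}
|D_i|\le\sigma_i^2w(v_i)+2am_i,
\quad\text{where}\quad
w(t)=\begin{cases}
\Psi^{-1}\big(a/\lambda(t)\big)/\lambda(t)^2,&0\le t\le1,\\[2pt]
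3/(2\lambda(t)),&t>1.
\end{cases}
\end{equation}
The variables $X_{i-1}$, $v_{i-1}$ and $v_i$ are $\ff_{i-1}$-measurable. So
Lemma~\ref{lem:step} applies to the conditional law of $Y_i$, with
$x=X_{i-1}$, $\lambda=\lambda_i$ and $\mu=\lambda_{i-1}$. We always have
$|\lambda_{i-1}^2-\lambda_i^2|\le\sigma_i^2$, so part (a) proves
\eqref{eq:term} when $v_i>1$.

When $v_i\le1$, we have $\lambda_{i-1}^2-\lambda_i^2=\sigma_i^2$, and we use
part (b) with $b=\Psi^{-1}(a/\lambda_i)\le a$. Its first term equals
$\sigma_i^2w(v_i)$. By \eqref{eq:markov}, its second term is at most
\[
\frac{2b^2m_i}{\lambda_i\Psi(b)}=\frac{2b^2m_i}{a}\le2am_i .
\]

\medskip\noindent{\bf Step 3. A Riemann sum.}
The positive function $w$ increases on $[0,1]$ to $1/a$, jumps to $3/(2a)$,
and then decreases. Its total variation is therefore at most $3/a$. A
Riemann sum differs from the integral by at most the mesh times the total
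variation, so
\[
\sum_{i=1}^n\sigma_i^2w(v_i)
\le\int_0^{v_n}w(t)\dd t+\frac3a\max_i\sigma_i^2
\le\int_0^1w(t)\dd t+3|V_n^2-1|^{1/2}+\frac3a\max_i\sigma_i^2 .
\]
The second inequality uses $v_n=V_n^2$ and $w(t)\le\frac32(t-1)^{-1/2}$ for
$t>1$. With \eqref{eq:mesh} and \eqref{eq:term}, this gives
$\sum_iE|D_i|\le\int_0^1w(t)\dd t+3K+8a$. Insert this in
\eqref{eq:telescope}, take the supremum over $h$, and substitute
$u=a/\lambda(t)$, for which $\lambda(t)^{-2}\dd t=2u^{-1}\dd u$. We obtain
\[
\ww_1(X_n,\sn)\le10a+4K+2\int_{(1+a^{-2})^{-1/2}}^1\Psi^{-1}(u)\frac{\dd u}{u}.
\]
Since $\Psi^{-1}\le a$ on $[0,1]$, the last term is at most
$a\log(1+a^{-2})$. This proves (i). If $\psi\preccurlyeq x^p$, then
$\Psi(x)\ge(x/a)^p$ for $x\le a$. Hence $\Psi^{-1}(u)\le au^{1/p}$ on
$[0,1]$, and the last term is at most $2pa$. This proves (ii). \qed

\subsection{Proofs of Theorems~\ref{thm:w2} and \ref{thm:w3}
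($\ww_2$ and $\ww_3$ bounds)}\label{subsec:w23}

These rates are slow enough to follow from a direct coupling. We use three
classical results.

\begin{enumerate}[(A)]
\item \emph{Skorokhod embedding} (\cite[Theorem A.1]{HH},
\cite[Theorem 14.16]{Kallenberg}). Let $\{Z_i\}_{i=1}^n$ be a square
integrable mds. On some filtered space there are a Brownian motion $B$ and
integrable stopping times $0=T_0\le\dots\le T_n$ such that
$\{B_{T_i}-B_{T_{i-1}}\}_{i=1}^n$ has the same law as $\{Z_i\}_{i=1}^n$.
\item \emph{Burkholder--Davis--Gundy in continuous time}
(\cite[Theorem IV.4.10]{RY}). Let $f$ be continuous and increasing, with
$f(0)=0$ and $f(2x)\le cf(x)$. Every continuous martingale $M$ with $M_0=0$
satisfies $E[f(\sup_t|M_t|)]\asymp_cE[f(\langle M\rangle_\infty^{1/2})]$.
\item \emph{Burkholder--Davis--Gundy in discrete time}
(\cite[Theorem 15.1]{Burkholder}). For $q\ge1$, every mds $\{d_i\}$
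satisfies $\norm{\sum_id_i}_q\lesssim_q\norm{(\sum_id_i^2)^{1/2}}_q$.
\end{enumerate}

\begin{proposition}\label{prop:embed}
Let $r\in\{2,3\}$, $\alpha>0$ and $Z_i=Y_i/(\alpha s_n)$. If
$\sum_iE[\min\{|Z_i|^r,Z_i^4\}]\le1$, then
\[
\ww_r(X_n,\sn)\lesssim\alpha+\norm{V_n^2-1}_{r/2}^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $q=r/2$ and $F(x)=\min\{|x|^q,x^2\}$, so that $\sum_iE[F(Z_i^2)]\le1$.
Note that $F(x^2)=F(x)^2$, and that $F\asymp G$ for the convex function
$G(x)=(1+x^2)^{q/2}-1$.

Take $B$ and $T_i$ from (A). Write $\tau_i=T_i-T_{i-1}$,
$Z_i'=B_{T_i}-B_{T_{i-1}}$ and $t=\alpha^{-2}$. Then
$(\alpha B_{T_n},\alpha B_t)$ is a coupling of $X_n$ and $\sn$. The
martingale $s\mapsto B_{s\wedge T_n}-B_{s\wedge t}$ has total quadratic
variation $|T_n-t|$, so (B) gives
$\ww_r(X_n,\sn)\lesssim\alpha\norm{T_n-t}_q^{1/2}$. Since $\sum_iZ_i'^2$ and
$\sum_iZ_i^2$ have the same law,
\[
\norm{T_n-t}_q\le
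\Big\|\sum_i(\tau_i-Z_i'^2)\Big\|_q
+\Big\|\sum_i(Z_i^2-E_i[Z_i^2])\Big\|_q+t\norm{V_n^2-1}_q .
\]
It remains to bound the first two norms by a constant.

Both are norms of sums of martingale differences $d_i$, the first by
optional stopping. Splitting the square function in (C) and using $q\le2$,
we get
\[
\Big\|\sum_id_i\Big\|_q\lesssim
\Big(\sum_iE[d_i^2\ind{|d_i|\le1}]\Big)^{1/2}
+\Big(\sum_iE[|d_i|^q\ind{|d_i|>1}]\Big)^{1/q}.
\]
So it suffices that $\sum_iE[F(d_i)]\lesssim1$. As $F(x-y)\le F(x)+F(y)$ for
$x,y\ge0$, we only need
\[
E[F(E_i[Z_i^2])]\lesssim E[F(Z_i^2)]
\quad\text{and}\quad
E[F(\tau_i)]\lesssim E[F(Z_i^2)].
\]
The first is Jensen's inequality for $G$. For the second, consider the
martingale $M_s=B_{(T_{i-1}+s)\wedge T_i}-B_{T_{i-1}}$, which is closed by
$Z_i'$. By (B) with $f(x)=F(x^2)$ and Doob's inequality for the
submartingale $G(M_s)$,
\[
E[F(\tau_i)]\lesssim E[\sup_sG(M_s)^2]\le4E[G(Z_i')^2]\lesssim E[F(Z_i^2)].
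\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w3}]
Apply Proposition~\ref{prop:embed} with $r=3$ and $\alpha=L_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w2}]
Take $s_n=1$ and $r=2$, and let $a$ and $\Psi$ be as in
Subsection~\ref{subsec:w1}.

(i) The hypothesis gives $\min\{(x/a)^2,(x/a)^4\}\le\Psi(x)$ for $x\ge0$.
So Proposition~\ref{prop:embed} applies with $\alpha=a$.

(ii) Let $A=\psi^{-1}(n)$ and $z=g^{-1}(A^2)$, so that $\psi(z)=zA^2$. Since
$\psi\succcurlyeq x^3$,
\begin{align*}
x^4&\le zx^3\le z\big(1+\psi(x)/\psi(1)\big)&&\text{for }0\le x\le z,\\
x^4&\le A^2x^3/z=z\psi(z)(x/z)^3\le z\psi(x)&&\text{for }z<x\le A.
\end{align*}
Put $c=2+1/\psi(1)$. These inequalities at $x=|Y_i|/\norm{Y}_\psi$, together
with \eqref{eq:markov}, give
\[
\sum_iE[Y_i^4\ind{|Y_i|\le a}]\le cnz\norm{Y}_\psi^4,\qquad
\sum_iE[Y_i^2\ind{|Y_i|>a}]\le a^2 .
\]
So Proposition~\ref{prop:embed} applies with
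$\alpha=2a+2\norm{Y}_\psi(cnz)^{1/4}$.
\end{proof}

\section{Some open questions}\label{sec:open}

\begin{enumerate}
\item Guo asks whether the logarithm in Theorem~\ref{thm:w1}(i) is needed
for bounded increments. In our proof it comes from using the worst-case
bound on $h_\lambda'''$ at every scale $a\le\lambda\le1$. How much is gained
by estimating the scales together?
\item For vector-valued martingales, is there a matrix version of the
reflected variance $a^2+|1-v_i|$ that controls a random total covariance
equally directly?
\end{enumerate}

\end{document}
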